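\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\del}{\partial}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\Spin}{\mathrm{Spin}}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\title{Embeddings of 5-Manifolds in Codimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
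We determine which closed orientable 5-manifolds embed in $\R^7$, with no restriction on the fundamental group. A spin structure on a closed 5-manifold $M$ determines a class $\rho\in H^4(M;\Z)$ with $4\rho=p_1(M)$, and $M$ embeds if and only if $\rho$ vanishes for some spin structure. When $H_1(M;\Z)$ has no element of order 8, this just says that $M$ is stably parallelisable. In general it says more: we exhibit a parallelisable 5-manifold which does not embed in $\R^7$, and five is the least dimension in which such an example can occur. The embeddings are constructed from spanning manifolds by spin surgery in the complement. The same criterion decides the existence of locally flat embeddings.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a closed orientable $m$-manifold. If $M$ embeds in $\R^{m+2}$, then its normal bundle is an oriented plane bundle with zero Euler class. This bundle is trivial, so $M$ is stably parallelisable.

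In low dimensions the converse holds. Hirsch showed that every closed orientable 3-manifold embeds in $\R^5$ \cite{Hi}. Cappell--Shaneson showed that a closed orientable 4-manifold embeds in $\R^6$ if and only if it is spin and has signature zero \cite{CS}; see also Ruberman \cite{Ru}. In dimension 5, the classification of Smale and Barden shows that every simply-connected spin manifold embeds in $\R^6$ \cite{Sm,Ba}, and Haefliger--Hirsch showed that every closed orientable manifold embeds in $\R^9$ \cite{HH}. The metastable methods behind the last result do not reach $\R^7$. To our knowledge, the codimension two problem for 5-manifolds with arbitrary fundamental group has remained open; see \cite{Sk} for a survey of the embedding problem.

In this paper we solve it for orientable manifolds. The answer involves an invariant which the stable tangent bundle does not determine.

\begin{mainthm}\label{A}
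Let $M$ be a closed connected orientable 5-manifold. Then $M$ embeds in $\R^7$ if and only if it has a spin structure $\s$ with $\rho(M,\s)=0\in H^4(M;\Z)$.
\end{mainthm}

To define $\rho(M,\s)$, choose a simply-connected spin 6-manifold $Q$ with boundary $(M,\s)$, such that $H_2(Q)$ is torsion-free and $H^2(Q)\to H^2(M)$ is onto. We show in Section~\ref{sec:rho} that such a $Q$ exists and that $p_1(Q)$ is uniquely divisible by 4, and we set
\[
\rho(M,\s):=\tfrac14p_1(Q)\big|_M .
\]
This class does not depend on $Q$. Changing $\s$ by $a\in H^1(M;\Z/2)$ adds $(\beta a)^2$ to it, where $\beta$ is the integral Bockstein, so the criterion can be checked from a single spin structure. The class $2\rho$ is the obstruction to stable parallelisability. Often the two classes vanish together.

\begin{maincor}\label{B}
Let $M$ be a closed connected orientable 5-manifold.
\begin{enumerate}[label=(\roman*)]
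\item If $H_1(M)$ has no element of order 8, then $M$ embeds in $\R^7$ if and only if it is stably parallelisable.
\item If $12\cdot H_1(M)=0$, then $M$ embeds in $\R^7$ if and only if it is spin.
\end{enumerate}
\end{maincor}

The hypothesis in (i) cannot be dropped. Let $\mu_n\subset\C$ be the group of $n$th roots of unity, acting on $\C^4$ by scalars, and let
\[
M_n:=\{z\in S^7\subset\C^4\mid z_1^4+z_2^4+z_3^4+z_4^4=0\}/\mu_n .
\]

\begin{mainthm}\label{C}
The 5-manifold $M_n$ is stably parallelisable if and only if $n$ divides 24, and it embeds in $\R^7$ if and only if $n$ divides 12. The manifold $M_8$ is parallelisable and does not embed in $\R^7$.
\end{mainthm}

One direction of Theorem~\ref{A} is the following obstruction.

\begin{proposition}\label{nec}
Let $M\subset S^7$ be a closed connected oriented 5-manifold, and let $\s$ be the spin structure induced by a trivialisation of its normal bundle. Then $\rho(M,\s)=0$.
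\end{proposition}

The other direction has two steps. The first reduces an embedding problem in codimension zero to a bordism problem. We write $\Omega_*$ for spin bordism.

\begin{mainthm}\label{D}
Let $N$ be a compact connected spin 7-manifold with non-empty connected boundary, such that $\pi_1(\del N)\to\pi_1(N)$ is onto and $H_2(N,\del N)=0$. Let $A$ be an abelian group and let $\kappa\in H^2(\del N;A)$. Suppose that:
\begin{enumerate}[label=(\roman*)]
\item the composition $H_3(N,\del N)\xrightarrow{\del}H_2(\del N)\xrightarrow{\kappa}A$ is an isomorphism; and
\item $[\del N,\kappa]=0\in\Omega_6(K(A,2))$.
\end{enumerate}
Then $N$ embeds in $S^7$.
\end{mainthm}

The second step solves the bordism problem. If $P=Q_0\cup_M-Q_1$ is a closed manifold split along $M$, we write $\del^*\colon H^1(M;A)\to H^2(Q_0,M;A)\to H^2(P;A)$ for the Mayer--Vietoris coboundary.

\begin{mainthm}\label{E}
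Let $(M,\s)$ be a closed connected spin 5-manifold with $\rho(M,\s)=0$. Let $Q_0$ and $Q_1$ be compact spin manifolds with boundary $(M,\s)$, and let $P=Q_0\cup_M-Q_1$. Then $[P,\del^*\alpha]=0\in\Omega_6(K(A,2))$ for every finitely generated abelian group $A$ and every $\alpha\in H^1(M;A)$.
\end{mainthm}

These three results give the classification.

\begin{proof}[Proof of Theorem~\ref{A}]
The forward direction is Proposition~\ref{nec}. Conversely, suppose that $\rho(M,\s)=0$. Since $\Omega_5=0$, there is a compact spin manifold $V$ with boundary $(M,\s)$, and after surgery we may take $V$ to be 2-connected. Let $N:=V\times I$, so that $\del N=V\cup_M-V$ is simply-connected.

Let $A:=H_1(M)$, let $\alpha\in H^1(M;A)$ be the tautological class, and let $\kappa:=\del^*\alpha$. By the Mayer--Vietoris sequence, $\kappa\colon H_2(\del N)\to A$ is an isomorphism. Since $H_2(N)=0=H_1(\del N)$, we have $H_2(N,\del N)=0$. Since moreover $H_3(\del N)\to H_3(N)$ is onto, $\del\colon H_3(N,\del N)\to H_2(\del N)$ is an isomorphism. This verifies condition (i) of Theorem~\ref{D}, and Theorem~\ref{E} gives condition (ii). So $N$ embeds in $S^7$, and hence $M$ embeds in $\R^7$.
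\end{proof}

\subsection{Spanning manifolds and spin surgery}
The plan of the construction resembles that of Hellsten's classification of surfaces in simply-connected 4-manifolds up to concordance \cite{He}, which builds on work of Kervaire \cite{Ke} and Sunukjian \cite{Su}. There, a spanning manifold first solves the problem up to cobordism. The complement is then simplified until it carries the homotopy classes needed for surgery, and a $\Spin$- or $\Pin^-$-structure shows that all the required surgeries can be carried out.

Our construction is similar, two dimensions higher, except that our surgeries change the ambient manifold and leave the spanning manifold $V$ fixed. We place $V$ in some closed 2-connected 7-manifold $W$, in such a way that the complement of $V$ carries $\pi_3(W)$. We can then surger $W$ into $S^7$ without touching $V$. Embedding a manifold by thickening a null-bordism goes back to Hirsch \cite{Hi}, and building a complement by surgery goes back to Browder \cite{Br} and Cappell--Shaneson \cite{CS}.

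In \cite{He}, the surgery step succeeds because $\Omega_3^{\Pin^-}=0$. For us, Alexander duality forces the complement of $V$ to have second homology $H_1(M)$. The relevant group is therefore $\Omega_6(K(H_1(M),2))$, which is usually non-zero. These groups also govern the classification of simply-connected spin 6-manifolds by Wall \cite{Wa} and Zhubr \cite{Zh}, and Zhubr found that a secondary refinement of $p_1$ is needed in the presence of torsion. Our class $\rho$ is an invariant of the same kind.

\subsection{Why framings are not enough}
A stable framing of $M$ determines a $\Z/2$-valued function on $H_3(M)$. If the framing comes from an embedding in $S^7$, this function is the reduction of an integral self-linking number, much as in Levine's computation of the Arf invariant from a Seifert matrix \cite{Le}. It must then vanish on torsion classes. An arbitrary framing is under no such constraint, and this is why $M_8$ fails to embed. Section~\ref{sec:obs} makes the argument precise.

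\subsection{Non-orientable manifolds}
With $\Pin^-$-structures in place of spin structures, as in \cite{He}, Theorem~\ref{D} also applies to some non-orientable manifolds.

\begin{maincor}\label{F}
Let $M$ be a closed connected non-orientable 5-manifold whose orientation double cover has trivial first homology. Then $M$ embeds in $\R^7$ if and only if it admits a $\Pin^-$-structure.
\end{maincor}

We do not settle the general non-orientable case, where the normal bundle may have a non-zero twisted Euler class.

\subsection*{Categories and conventions}
Manifolds and embeddings are smooth, except in Section~\ref{sec:top}, where we show that Theorem~\ref{A} also holds for locally flat embeddings. Corners are smoothed without comment. Coefficients are in $\Z$ unless indicated, and $\Z/0=\Z$. A product of cohomology classes of top degree is identified with its value on the fundamental class.

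\subsection*{Organisation}
Section~\ref{sec:rho} constructs $\rho$. Sections~\ref{sec:obs}, \ref{sec:bord} and \ref{sec:surg} prove Proposition~\ref{nec}, Theorem~\ref{E} and Theorem~\ref{D} respectively. Section~\ref{sec:app} contains the remaining proofs and some further applications.

\section{A quarter of the first Pontryagin class}\label{sec:rho}

In this section we define $\rho$, find how it depends on the spin structure, and prove that it is divisible by 12. Throughout, $M$ is a closed connected oriented 5-manifold.

\subsection{Background}
We use the following standard facts.
\begin{enumerate}[label=(S\arabic*)]
\item $\Omega_5=\Omega_6=\Omega_7=0$; see \cite{St}.
\item There is a generator $p\in H^4(B\Spin)$ with $2p=p_1$ and $p\equiv w_4\bmod 2$ \cite{Th}. It is the first obstruction to trivialising a stable spin bundle, and the only one over a complex of dimension at most 7.
\item Let $Z$ be a compact spin $m$-manifold, and let $g\colon Z\to B$ be a map to a simply-connected complex with finitely generated homotopy groups. Let $k\le\min\{4,m/2\}$. After surgeries in the interior of $Z$ which respect $g$ and the spin structure, $g$ induces an isomorphism on $\pi_i$ for all $i<k$ \cite[\S3]{Kr}.
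\item Let $P$ be a closed spin 6-manifold, let $U\in H^2(P)$, and let $F\subset P$ be a closed 4-manifold dual to $U$. Then $U|_F$ reduces to $w_2(F)$, and the signature theorem gives
\begin{equation}\label{sig}
p_1(P)\,U=3\sigma(F)+U^3 .
\end{equation}
As $U|_F$ is characteristic, $\sigma(F)\equiv U^3\bmod 8$. So $\frac14p_1(P)U$ is an integer, congruent to $U^3$ modulo 6. Passing to $(F,U|_F)$ gives an isomorphism $\Omega_6(\CP^\infty)\cong\Omega_4^{\Spin^c}\cong\Z^2$. Hence the homomorphism
\[
\chi\colon\Omega_6(\CP^\infty)\to\Z^2,\qquad\chi[P,U]:=\big(U^3,\tfrac14p_1(P)U\big),
\]
is injective; see \cite{St,Wa}.
\end{enumerate}

\begin{lemma}\label{wu}
Let $Z$ be a compact oriented 6-manifold, and let $c\in H^2(Z)$ reduce to $w_2(Z)$. Then $p_1(Z)+c^2\in4H^4(Z)$.
\end{lemma}

\begin{proof}
The Wu class $v_4=w_4+w_2^2$ is zero, because $Sq^4$ vanishes on $H^2(Z,\del Z;\Z/2)$. Let $L$ be the complex line bundle with $c_1(L)=c$. Then $\xi:=TZ-L$ is spin, $2p(\xi)=p_1(Z)-c^2$, and modulo 2 we have $p(\xi)\equiv w_4(\xi)=w_4(Z)\equiv c^2$. So $p_1(Z)-3c^2=2(p(\xi)-c^2)$ is divisible by 4.
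\end{proof}

\subsection{Admissible fillings}

\begin{definition}
An \emph{admissible filling} of $(M,\s)$ is a compact simply-connected spin 6-manifold $Q$ with boundary $(M,\s)$, such that $H_2(Q)$ is torsion-free and $H^2(Q)\to H^2(M)$ is onto.
\end{definition}

\begin{lemma}\label{fill}
Every $(M,\s)$ has an admissible filling. For any admissible filling $Q$, the groups $H^2(Q)$, $H^4(Q)$, $H^3(Q,M)$ and $H^4(Q,M)$ are torsion-free, and $\del\colon H_4(Q,M)\to H_3(M)$ is onto.
\end{lemma}

\begin{proof}
A finite generating set of $H^2(M)$ defines a map $M\to T:=(\CP^\infty)^k$. We claim that $\Omega_5(T)=0$. The only non-zero term of total degree 5 in the Atiyah--Hirzebruch spectral sequence is $E^2_{4,1}=H_4(T;\Z/2)$. The differential leaving it is dual to $Sq^2$, and the differential entering it is reduction mod 2, which is onto, followed by the dual of $Sq^2$ \cite{Te}. The sequence
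\[
H^2(T;\Z/2)\xrightarrow{Sq^2}H^4(T;\Z/2)\xrightarrow{Sq^2}H^6(T;\Z/2)
\]
is exact, since $Sq^2x_i=x_i^2$ and the classes $Sq^2(x_ix_j)=x_i^2x_j+x_ix_j^2$ with $i<j$ are independent. This proves the claim.

So $M\to T$ extends over a spin manifold $Q$ with boundary $(M,\s)$. By (S3) we may assume that $Q$ is simply-connected and $H_2(Q)\cong\Z^k$. Then $Q$ is admissible.

Now let $Q$ be any admissible filling. The groups $H^2(Q)$ and $H^3(Q)$ are torsion-free by the universal coefficient theorem. Since $H^2(Q)\to H^2(M)$ is onto, $H^3(Q,M)$ injects into $H^3(Q)$. So $H_3(Q)\cong H^3(Q,M)$ is torsion-free, and therefore so is $H^4(Q)$. Finally $H^4(Q,M)\cong H_2(Q)$, and $\del$ is Poincar\'e dual to $H^2(Q)\to H^2(M)$.
\end{proof}

By Lemmas~\ref{wu} and \ref{fill}, an admissible filling $Q$ has a unique class $\frac14p_1(Q)\in H^4(Q)$ which multiplies by 4 to give $p_1(Q)$. Write $\rho_Q\in H^4(M)$ for its restriction. We study $\rho_Q$ by pairing it with classes in $H^1(M;\Z/n)$. For $n\ge1$, let $\beta_n\colon H^1(M;\Z/n)\to H^2(M)$ be the Bockstein.

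\begin{lemma}\label{eval}
Let $Q$ be an admissible filling, let $n\ge0$, and let $\alpha\in H^1(M;\Z/n)$. Then $\delta\alpha\in H^2(Q,M;\Z/n)$ is the reduction of a class $U\in H^2(Q,M)$. For any such $U$:
\begin{enumerate}[label=(\roman*)]
\item $U|_Q=ny$ for some $y\in H^2(Q)$, and $y|_M=\pm\beta_n\alpha$ if $n\ge1$;
\item $U^3$ is divisible by $n^2$; and
\item $\alpha\,\rho_Q\equiv\frac14p_1(Q)\,U\bmod n$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $n=0$, then $U=\delta\alpha$ and we take $y=0$. If $n\ge1$, the obstruction to the existence of $U$ is a torsion element of $H^3(Q,M)$, so it vanishes. Choose an integral cochain $\tilde\alpha$ on $Q$ whose restriction to $M$ lifts a cocycle for $\alpha$. After changing $\tilde\alpha$ by a relative cochain, $U$ is represented by a relative cocycle $d\tilde\alpha+ny_0$. Then $y_0$ is a cocycle on $Q$ whose restriction to $M$ is $-\frac1nd\tilde\alpha$. This gives (i), and (ii) follows from $U^3=n^2y^2U$. For (iii), note that $\delta(\alpha\,\rho_Q)=\delta\alpha\cdot\frac14p_1(Q)$.
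\end{proof}

\subsection{Dependence on choices}

\begin{proposition}\label{change}
Let $Q$ and $Q'$ be admissible fillings of $(M,\s)$ and $(M,\s+a)$ respectively, where $a\in H^1(M;\Z/2)$. Then $\rho_Q-\rho_{Q'}=(\beta a)^2$.
\end{proposition}

\begin{proof}
The group $H^4(M)\cong H_1(M)$ is finitely generated. By Poincar\'e duality, its elements are therefore separated by the pairings with $H^1(M;\Z/n)$ for $n\ge1$. Fix such a class $\alpha$.

Let $P:=Q\cup_M-Q'$. Choose $U\in H^2(Q,M)$, $U'\in H^2(Q',M)$ and $y\in H^2(Q)$ as in Lemma~\ref{eval}, and extend $U$ and $U'$ by zero to $P$. Modulo $n$, the pair $(U,U')$ is the coboundary of $\alpha$ in $H^2(P,M;\Z/n)$. Hence $U+U'=nz$ for some $z\in H^2(P)$. We have $z|_Q=y$, since $H^2(Q)$ is torsion-free. Lemma~\ref{eval}(iii) now gives
\begin{equation}\label{diff}
\tfrac1n\,\alpha\,(\rho_Q-\rho_{Q'})=\tfrac14\,p_1(P)\,z\in\Q/\Z .
\end{equation}

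The spin structures on $Q$ and $Q'$ differ along $M$ by $a$, so $w_2(P)=\del^*a$. Apply Lemma~\ref{eval} to $a$. It gives a class $c\in H^2(Q,M)$ whose extension by zero reduces to $w_2(P)$, with $c|_Q=2b$ and $b|_M=\beta a$. By Lemma~\ref{wu},
\[
\tfrac14\,p_1(P)\,z=-\tfrac14\,c^2z=\tfrac12\,c\,b\,y=\tfrac12\,a^3\,\beta_n\alpha\in\Q/\Z .
\]
The last step uses that $c$ reduces to $\delta a$ and that $\beta a$ reduces to $a^2$. The linking pairing of $M$ is symmetric up to sign, so $\frac12a^3\beta_n\alpha=\frac1n\alpha\,\beta(a^3)$; the sign is irrelevant as both sides have order at most 2. Finally $\beta(a^3)=\beta(a\cdot\beta a)=(\beta a)^2$.
\end{proof}

Taking $a=0$ shows that $\rho(M,\s):=\rho_Q$ is well defined.

\begin{proposition}\label{div}
We have $2\rho(M,\s)=p(M)$ and $\rho(M,\s)\in12H^4(M)$. In particular, for any spin structure $\s$, the manifold $M$ is stably parallelisable if and only if $2\rho(M,\s)=0$.
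\end{proposition}

\begin{proof}
Let $Q$ be an admissible filling. Since $H^4(Q)$ is torsion-free, $p(Q)=2\cdot\frac14p_1(Q)$. This proves the first statement. The class $2\rho(M,\s)$ is independent of $\s$ by Proposition~\ref{change}, so the last statement follows from (S2).

For the divisibility, it suffices to show that $\alpha\,\rho(M,\s)=0$ for all $\alpha\in H^1(M;\Z/12)$. Take $U$ and $y$ as in Lemma~\ref{eval}, and let $F$ be a closed 4-manifold in the interior of $Q$ which is dual to $U$. Since $U|_F=12y|_F$ is even, $F$ is spin, and so $16\mid\sigma(F)$ by Rokhlin's theorem. Also $144\mid U^3$. Applying \eqref{sig} in the double of $Q$ shows that $\frac14p_1(Q)U$ is divisible by 12. Now use Lemma~\ref{eval}(iii).
\end{proof}

\section{The obstruction to embedding}\label{sec:obs}

In this section we show that $\rho$ vanishes for submanifolds of $S^7$. We attach a thickened filling to $D^8$ and compare the intersection form of the result with its spin characteristic class.

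\begin{proof}[Proof of Proposition~\ref{nec}]
The trivialisation identifies a tubular neighbourhood of $M$ with $M\times D^2\subset S^7$. Let $Q$ be an admissible filling of $(M,\s)$, and let
\[
Y:=D^8\cup_{M\times D^2}(Q\times D^2).
\]
By the choice of $\s$, the 8-manifold $Y$ is spin. Since $D^8$ is contractible, excision gives $H_4(Y)\cong H_4(Q,M)$ and $H^4(Y)\cong H^4(Q,M)$. We regard $p(Y)$ as a class in $H^4(Q,M)$, whose restriction to $Q$ is $p(Q)$. As $p\equiv w_4=v_4\bmod 2$, Wu's formula gives
\begin{equation}\label{char}
\langle p(Y),t\rangle\equiv t\cdot t\bmod 2\qquad\text{for all }t\in H_4(Q,M),
\end{equation}
where $t\cdot t$ is computed in $Y$.

A cycle in $Q\times\{0\}$ can be pushed into $Q\times\del D^2\subset\del Y$. So the image of $H_4(Q)$ in $H_4(Q,M)$ lies in the radical of the intersection form. If $\del t\in H_3(M)$ is torsion, then a non-zero multiple of $t$ lies in this image, and hence the integer $t\cdot t$ is zero.

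The function $t\mapsto t\cdot t\bmod 2$ is a homomorphism, and $\del\colon H_4(Q,M)\to H_3(M)$ is onto by Lemma~\ref{fill}. So this function descends to the free abelian group $H_3(M)/\text{torsion}$, where it lifts to a homomorphism to $\Z$. Thus there is a class $\ell\in H^3(M)$ with $\langle\ell,\del t\rangle\equiv t\cdot t\bmod 2$ for all $t$.

By \eqref{char}, the class $p(Y)-\delta\ell$ takes even values on $H_4(Q,M)$. Since $H^4(Q,M)$ is torsion-free, it is the dual of $H_4(Q,M)$, and so $p(Y)-\delta\ell=2h$ for some $h\in H^4(Q,M)$. Restricting to $Q$ gives $p(Q)=2h|_Q$, so that $\frac14p_1(Q)=h|_Q$. A relative class restricts to zero on $M$, and hence $\rho(M,\s)=0$.
\end{proof}

\section{The bordism problem}\label{sec:bord}

In this section we prove Theorem~\ref{E}. We first reduce to cyclic coefficients, and then lift the problem to $\Omega_6(\CP^\infty)$, where characteristic numbers decide it.

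\subsection{Reduction to cyclic groups}
Since $\Omega_5=\Omega_6=0$, reduced and unreduced bordism agree in degrees 5 and 6. Define
\[
s\colon\Omega_5(K(A,1))\cong\Omega_6(\Sigma K(A,1))\to\Omega_6(K(A,2))
\]
using the suspension isomorphism and the suspension of the fundamental class.

\begin{lemma}\label{susp}
Let $(M,\s)$ be a closed connected spin 5-manifold.
\begin{enumerate}[label=(\roman*)]
\item For any spin manifolds $Q_0$ and $Q_1$ with boundary $(M,\s)$, and any $\alpha\in H^1(M;A)$, we have $[Q_0\cup_M-Q_1,\del^*\alpha]=s[M,\alpha]$.
\item The function $H^1(M;A)\to\Omega_6(K(A,2))$ given by $\alpha\mapsto s[M,\alpha]$ is a homomorphism, and is natural in $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Collapsing each $Q_i$, away from a collar, to a cone point defines a map $Q_0\cup_M-Q_1\to\Sigma M$. The preimage of the equator is $M$. So with the usual sign conventions, this map represents the class $\theta\in\Omega_6(\Sigma M)$ corresponding to $[M,\mathrm{id}]$ under suspension. The class $\del^*\alpha$ is the pullback of the suspension $\hat\alpha\colon\Sigma M\to K(A,2)$ of $\alpha$. Both sides of (i) therefore equal $\hat\alpha_*\theta$.

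Addition in $[\Sigma M,K(A,2)]$ can be computed with the suspension coordinate, so it induces addition on any reduced homology theory. This proves additivity in (ii), and naturality is clear.
\end{proof}

\subsection{Proof of Theorem~\ref{E}}
Suppose that $\rho(M,\s)=0$. By Lemma~\ref{susp}(i), we must show that $s[M,\alpha]=0$. Write $A$ as a sum of cyclic groups. By Lemma~\ref{susp}(ii), we may treat the components of $\alpha$ separately, so we assume that $A=\Z/n$ for some $n\ge0$.

We compute $s[M,\alpha]$ using the double $P$ of an admissible filling $Q$. Take $U$ as in Lemma~\ref{eval} and extend it by zero to $P$. Then $s[M,\alpha]$ is the image of $[P,U]$ under reduction of coefficients,
\[
r\colon\Omega_6(K(\Z,2))\to\Omega_6(K(\Z/n,2)).
\]
By Lemma~\ref{eval}(ii) and (iii), and because $\rho(M,\s)=0$, there are integers $l$ and $m$ with
\[
\chi[P,U]=(n^2l,\,nm).
\]

We exhibit two elements of $\ker r$. Let $x\in H^2(\CP^3)$ be the hyperplane class, and let $x_1,x_2,x_3\in H^2((S^2)^3)$ be the standard generators. Set
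\[
g_1:=[\CP^3,\,nx],\qquad g_2:=[(S^2)^3,\,x_1+x_2+nx_3].
\]
The class $nx$ is zero modulo $n$, so $r(g_1)$ lies in the image of $\Omega_6=0$. Modulo $n$, the second class is $x_1+x_2$, which extends over $S^2\times S^2\times D^3$. So $r(g_2)=0$ as well. Since $p_1(\CP^3)=4x^2$ and $p_1((S^2)^3)=0$,
\[
\chi(g_1)=(n^3,n),\qquad\chi(g_2)=(6n,0).
\]

Let $k:=l-mn$, so that $\chi([P,U]-mg_1)=(n^2k,0)$. By (S4), the two coordinates of $\chi$ are congruent modulo 6, so $6\mid n^2k$. As 6 is square-free, $nk=6j$ for some integer $j$. Then $[P,U]$ and $mg_1+jg_2$ have the same image under $\chi$, so they are equal by (S4). Hence $s[M,\alpha]=r[P,U]=0$. \qed

\section{Surgery in the complement}\label{sec:sur}\label{sec:surg}

In this section we prove Theorem~\ref{D}. The main step shows that a 2-connected 7-manifold can be surgered into the sphere inside any region which carries its third homotopy group.

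\begin{lemma}\label{surgery}
Let $W$ be a closed 2-connected 7-manifold. Let $C\subset W$ be a compact connected submanifold of codimension zero such that $\pi_3(C)\to\pi_3(W)$ is onto. Then $S^7$ is obtained from $W$ by surgery on a framed link of 3-spheres in the interior of $C$.
\end{lemma}

\begin{proof}
The manifold $W$ is spin, so by (S1) and (S3) it bounds a compact 3-connected 8-manifold $\bar Z$. Remove an open ball from $\bar Z$ to obtain a cobordism $Z$ from $W$ to $S^7$. The pair $(Z,W)$ is 3-connected. For $4\le i\le7$ we have $H_i(Z,W)\cong H_i(\bar Z,W)\cong H^{8-i}(\bar Z)$, and $H_8(Z,W)=0$. So $H_*(Z,W)$ is free and concentrated in degree 4.

By the relative Hurewicz theorem, a basis of $H_4(Z,W)$ is represented by maps $u_i\colon(D^4,S^3)\to(Z,W)$. Since $\pi_3(C)\to\pi_3(W)$ is onto, we may assume that each $u_i(S^3)$ lies in the interior of $C$. By general position, the boundary spheres are disjointly embedded, and the $u_i$ are proper immersions which meet themselves and each other in transverse double points.

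Fix $i$ and $j$, possibly equal. As $C$ is connected, we can push a finger of the $i$th boundary sphere along an arc in $C$ and through the $j$th. Inserting the trace of this move in a collar of $W$ adds one double point between $u_i$ and $u_j$, whose sign we may choose. It does not change the classes in $H_4(Z,W)$. So we can arrange that all algebraic intersection and self-intersection numbers vanish. Since $Z$ is simply-connected, the Whitney trick then makes the $u_i$ disjoint embeddings.

Let $Z_1$ be a regular neighbourhood of the union of $W$ and these discs. It is the trace of surgery on a framed link in the interior of $C$. Let $W'$ be the result of that surgery, and let $Z_2:=\overline{Z\setminus Z_1}$. The inclusion $Z_1\subset Z$ is an isomorphism on homology, so $H_*(Z_2,W')=0$ by excision. The manifolds $W'$ and $Z_1$ are simply-connected, and hence so is $Z_2$ by van Kampen's theorem. Thus $Z_2$ is an $h$-cobordism from $W'$ to $S^7$, and $W'\cong S^7$ by the $h$-cobordism theorem \cite{Mi}.
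\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
By (i), the group $A$ is finitely generated. By (ii), there is a compact spin manifold $C$ with boundary $-\del N$ over which $\kappa$ extends. By (S3), we may assume that $C$ is simply-connected and that $\kappa\colon H_2(C)\to A$ is an isomorphism.

Let $W:=N\cup C$. It is simply-connected, because $\pi_1(\del N)\to\pi_1(N)$ is onto. By excision, the sequence of the pair $(W,C)$ reads
\[
H_3(C)\to H_3(W)\to H_3(N,\del N)\to H_2(C)\to H_2(W)\to H_2(N,\del N)=0 .
\]
The middle map is an isomorphism by (i). Hence $W$ is 2-connected, and $H_3(C)\to H_3(W)$ is onto. The Hurewicz map $\pi_3(C)\to H_3(C)$ is onto, as it is for every simply-connected space. So $\pi_3(C)\to\pi_3(W)\cong H_3(W)$ is onto. By Lemma~\ref{surgery}, surgeries disjoint from $N$ turn $W$ into $S^7$.
\end{proof}

\section{Applications}\label{sec:app}

In this final section we prove Corollaries~\ref{B} and \ref{F} and Theorem~\ref{C}. We also treat lens spaces, the effect of surgery, and locally flat embeddings.

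\subsection{Proof of Corollary~\ref{B}}
Both conditions are necessary, as noted in the introduction. Suppose that $M$ has a spin structure $\s$. By Proposition~\ref{div}, $\rho(M,\s)=12h$ for some $h\in H^4(M)\cong H_1(M)$. In case (ii), this is zero. In case (i), suppose that $M$ is stably parallelisable, so that $24h=0$. If $12h$ were non-zero, then $3h$ would have order 8. So $\rho(M,\s)=0$ in both cases, and Theorem~\ref{A} applies. \qed

\begin{corollary}
Let $n\ge2$, and let $L$ be the quotient of $S^5$ by the free linear action of $\mu_n$ with weights $q_1,q_2,q_3$. Then $L$ embeds in $\R^7$ if and only if $n$ is odd and divides $q_1^2+q_2^2+q_3^2$.
\end{corollary}

\begin{proof}
The tangent bundle is stably a sum of line bundles with Chern classes $q_iy$, where $y$ generates $H^2(L)\cong\Z/n$ and $y^2$ generates $H^4(L)\cong\Z/n$. If $n$ is even, each $q_i$ is odd, so $w_2(L)\neq0$. If $n$ is odd, then $L$ is spin and $4\rho=p_1(L)=(q_1^2+q_2^2+q_3^2)y^2$, where 4 is invertible modulo $n$.
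\end{proof}

\subsection{Proof of Theorem~\ref{C}}
Let $K\subset\CP^3$ be the Fermat quartic and let $x\in H^2(K)$ be the hyperplane class. Then $K$ is simply-connected and spin, $p_1(K)=-48$, and $x$ is primitive with $x^2=4$. The manifold $M_n$ is the circle bundle over $K$ with Euler class $-nx$, so it is spin. The Gysin sequence identifies
\[
H^2(M_n)=H^2(K)/\langle nx\rangle,\qquad H^4(M_n)=H^4(K)/nH^4(K)=\Z/n .
\]

We claim that $\rho(M_n,\s)=-12\in\Z/n$ for every spin structure $\s$. If $n$ is odd, this follows from $4\rho=p_1(M_n)=-48$. If $n$ is even, the associated disc bundle $Q$ is spin, and it is an admissible filling for the induced spin structure. We have
\[
\tfrac14p_1(Q)=\tfrac14(-48+n^2x^2)=-12+n^2\equiv-12\bmod n .
\]
The only element of order 2 in $H^2(M_n)$ is $\frac n2x$, and its square is $n^2=0\in\Z/n$. So the other spin structure gives the same value, by Proposition~\ref{change}. This proves the claim.

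The first two statements now follow from Proposition~\ref{div} and Theorem~\ref{A}. A closed stably parallelisable 5-manifold is parallelisable if and only if $b_0+b_1+b_2$ is even, where the Betti numbers are taken with $\Z/2$-coefficients \cite{BK}. For $M_8$ this sum is $1+1+22$. \qed

\subsection{The effect of surgery}
The next statement is a 5-dimensional counterpart of the surgery results in \cite{Su,He}. It concerns only the resulting manifold, which may be embedded in a new way.

\begin{corollary}
Let $M\subset S^7$ and $\s$ be as in Proposition~\ref{nec}. Let $M'$ be obtained from $(M,\s)$ by spin surgeries on spheres of dimension at most 2. Then $M'$ embeds in $\R^7$.
\end{corollary}

\begin{proof}
The trace of the surgeries is built from $M'$ with handles of index at least 3. So the tautological class $\alpha'\in H^1(M';H_1(M'))$ extends over it, and restricts to some class $\alpha$ on $M$. Then $s[M',\alpha']=s[M,\alpha]$, which is zero by Proposition~\ref{nec}, Theorem~\ref{E} and Lemma~\ref{susp}. The proof of Theorem~\ref{A} uses the vanishing of $\rho$ only to obtain the vanishing of this bordism class, so it applies to $M'$.
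\end{proof}

\subsection{Proof of Corollary~\ref{F}}
If $M$ embeds in $\R^7$, then the mod 2 Euler class $w_2(M)+w_1(M)^2$ of the normal bundle vanishes. So $M$ admits a $\Pin^-$-structure.

Conversely, $\Omega_5^{\Pin^-}=0$ \cite{ABP}, so a $\Pin^-$-manifold $M$ bounds a $\Pin^-$-manifold $V$. Since $\pi_1(B\Pin^-)=\Z/2$ and $\pi_2(B\Pin^-)=0$, surgery below the middle dimension \cite[\S3]{Kr} lets us assume that $V$ is connected with $\pi_1(V)=\Z/2$ and $\pi_2(V)=0$. Let $N$ be the interval bundle of $\det TV$. As in \cite{He}, a $\Pin^-$-structure on $V$ is a spin structure on $TV\oplus\det TV$, so $N$ is spin. Its boundary is connected and contains $M$. Since $M$ is non-orientable, $\pi_1(\del N)\to\pi_1(N)$ is onto.

Let $\widetilde V$ and $\widetilde M$ be the orientation covers. Then $\widetilde V$ is 2-connected, and $\widetilde M$ is connected with $H_1(\widetilde M)=0$. So $H_j(\widetilde V,\widetilde M)=0$ for $j\le2$, and hence $H_j(V,M;\Z^{w_1})=0$ for $j\le2$. By the Thom isomorphism, $H_i(N,\del N)=0$ for $i\le3$. As $\Omega_6=0$, Theorem~\ref{D} applies with $A=0$. \qed

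\subsection{Locally flat embeddings}\label{sec:top}

\begin{proposition}
A closed connected orientable smooth 5-manifold $M$ has a locally flat embedding in $\R^7$ if and only if it has a smooth one.
\end{proposition}

\begin{proof}
Suppose that $M\subset S^7$ is locally flat. It has a normal vector bundle \cite{KS1}, which is trivial because its Euler class vanishes. By the product structure theorem \cite[Essay I]{KS2}, the smooth structure which $M\times\R^2$ inherits from $S^7$ is isotopic to that of $M'\times\R^2$, for some smooth structure $M'$ on $M$. So $M'$ embeds smoothly, and $\rho(M',\s)=0$ for some $\s$. Spin structures on $M$ and on $M'$ correspond, so by Theorem~\ref{A} it suffices to show that $\rho(M,\s)=\rho(M',\s)$.

Glue admissible fillings of $(M,\s)$ and $(M',\s)$ to form a closed topological 6-manifold $P$ with $w_2(P)=0$. Equation \eqref{diff} still holds, with $p_1(P)$ the rational Pontryagin class. By topological transversality \cite[\S9.5]{FQ}, the class $z$ in that equation is dual to a closed topological 4-manifold $F\subset P$ with a normal vector bundle, and $z|_F$ is characteristic. Exactly as in (S4), $p_1(P)z=3\sigma(F)+z^3\equiv4z^3\bmod 8$. So the right-hand side of \eqref{diff} vanishes for every $\alpha$, and the two classes agree.
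\end{proof}

\end{document}
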